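\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{property}[theorem]{Property}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\la}{\lambda}
\newcommand{\core}{\mathfrak c}
\newcommand{\ex}{\operatorname{ex}}
\newcommand{\inv}{\operatorname{inv}}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\EE}{\mathbb E}
\newcommand{\one}{\mathbf 1}

\begin{document}

\title{Random cores and the $k$-Schur basis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the limit shape of a random $(k+1)$-core with $N$ bounded hooks under
the $k$-Plancherel measure. For fixed $k$ it is an explicit polygon, which
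settles the limit shape conjecture of Linusson and \"Ozdemir. Our estimate is
uniform in $k$, and shows that the shape is Rost's parabola whenever
$k\to\infty$ and $N/k^2\to\infty$. The exponent $2$ is best possible. The proof
reduces $k$-Schur functions modulo the rectangular Schur functions, where they
become quantum Schubert classes, and then varies the quantum parameters. For
fixed $k$ we also obtain Gaussian fluctuations, diagonalized by Hahn
polynomials, and the stationary distribution of the underlying finite Markov
chain, with a product formula for its normalization.
\end{abstract}

\maketitle

\section{Introduction}

The Plancherel measure on partitions of $N$ is obtained by expanding $h_1^N$ in
Schur functions and applying the exponential specialization
$\ex:h_r\mapsto 1/r!$. Its limit shape was found by Vershik and Kerov
\cite{VK} and by Logan and Shepp \cite{LoS}. The same construction can be made
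with the $k$-Schur functions. One has
$$
h_1^N=\sum_\la K_\la\, s_\la^{(k)}\,,
$$
where $K_\la$ counts the standard $k$-tableaux on the $(k+1)$-core
$\core(\la)$, and therefore
$$
P_N(\la)=K_\la\,\ex\bigl(s_\la^{(k)}\bigr)
$$
is a probability measure on $k$-bounded partitions of $N$. This
``$k$-Plancherel measure'' is the distribution of the shape that affine
insertion \cite{LLMS} assigns to a uniformly random permutation. The hook
length formula, on which the classical analysis rests, is not available for
either factor.

\medskip

Linusson and \"Ozdemir \cite{LO} showed that, for fixed $k$, the behavior of
$P_N$ as $N\to\infty$ is governed by a Markov chain with $k!$ states. From
computations with this chain they conjectured a limit shape close to the one
found by Rost \cite{Ro} for the uniform growth of partitions. Two earlier lines
of work are closely related. Lecouvey and Tarrago \cite{LT} classified the
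extremal central measures on $k$-bounded partitions and proved a law of large
numbers for each of them, in which the drift is an average over the stationary
distribution of a finite chain. Thus the difficulty for fixed $k$ is to
evaluate this drift. For a different process, in which all allowed moves have
the same rate, the limit shape of cores was conjectured by Lam \cite{Lam15} and
established by Ayyer and Linusson \cite{AL}, using multiline queues.

\medskip

We determine the $k$-Plancherel limit shape, and we do so uniformly in $k$. To
be precise, for fixed $k$ the boundary of $\core(\la)$, scaled by $1/N$,
converges to the polygonal line with vertices
$$
\binom{k+2}{3}^{-1}\left(\binom i2,\binom{k+2-i}{2}\right),
\qquad i=1,\dots,k+1\,.
$$
Equivalently, all the $k$-rectangles occur in $\la$ with the same asymptotic
frequency. If $k\to\infty$ and $N/k^2\to\infty$, then the boundary, scaled by
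$k/3N$, converges to Rost's parabola
$$
\sqrt X+\sqrt Y=1\,.
$$
Both statements follow from one non-asymptotic inequality
(Theorem~\ref{main}). For $N$ below a small multiple of $k^2$ the classical
shape appears instead, so the transition takes place at $k\asymp\sqrt N$.

\medskip

The $k$-Schur basis is adapted to quantum cohomology. Lapointe and Morse
\cite{LM} showed that, modulo the
ideal defining the quantum cohomology of a Grassmannian, a $k$-Schur function
is either zero or a single Schubert class times a power of $q$. We use the
extension of this statement to the flag manifold, due to Peterson and to Lam
and Shimozono \cite{Lam08,LS10,LS12}. There, every $k$-Schur function is a
single Schubert class times a Laurent monomial in $q_1,\dots,q_k$. We observe
that the exponent of this monomial records the shape of the core. Hence
$h_1^N$, viewed as a function of the quantum parameters, is nearly the moment
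generating function of the shape.

\medskip

Two things then have to be done. First, $h_1$ must be differentiated twice
with respect to the quantum parameters at the point $\ex$. This can be done
exactly, because the rectangular Schur functions solve the Toda equations
\cite{Ko,LS12}. Second, the Schubert class must be shown to contribute little,
uniformly in $k$. This follows from the nonnegativity of the Gromov--Witten
invariants and of their degrees. The use of the operators $p_j^\perp$ as
observables is in the spirit of Kerov's central limit theorem \cite{IO}, and
the parametrization of positive specializations by quantum parameters is due
to Rietsch \cite{Ri}.

\medskip

The same calculation gives a central limit theorem for fixed $k$
(Theorem~\ref{clt}). It also leads to the stationary distribution of the chain
of Linusson and \"Ozdemir (Theorem~\ref{stat}), on which their paper records
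further conjectures drawn from small cases. The distribution is proportional
to the product of the values of two $k$-Schur functions, indexed by
complementary partitions.

\section{Definitions}

We fix $k\geq1$ and put $n=k+1$. A partition is ``$k$-bounded'' if its parts
are at most $k$, and it is an ``$n$-core'' if it has no hook of length $n$. The
bijection $\core$ of \cite{LMcore} sends a $k$-bounded partition $\la$ to the
$n$-core whose $i$th row has exactly $\la_i$ cells of hook length at most $k$.
We describe the shape of this core by its ``profile''
$$
D_\la(x)=\#\{(i,j)\in\core(\la): i-j=x\},\qquad x\in\mathbb Z\,.
$$

\medskip

If $\gamma=\core(\la)$ is padded with zeros, the integers $i-\gamma_i$ for
$i\geq1$ are called ``beads''. The hook lengths in the row of a bead $p$ are
the differences $p'-p$, where $p'>p$ is not a bead. Hence the set of beads is
stable under adding $n$, and it is determined by the least bead in each residue
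class. We list these as
$$
t_1<t_2<\dots<t_n\,.
$$
Every increasing sequence with distinct residues modulo $n$ and with sum
$\binom{n+1}2$ arises exactly once. It is the window of the Grassmannian affine
permutation attached to the core (see \cite{BB,LMcore}). Counting the hooks of
length at most $k$ gives
\begin{equation}\label{size}
|\la|=\sum_{a<b}\left\lfloor\frac{t_b-t_a}{n}\right\rfloor ,
\end{equation}
and shows that the multiplicity of $n-i$ in $\la$ is
\begin{equation}\label{mult}
\#\{p: t_i<p<t_{i+1},\ \ p\equiv t_a \bmod n\ \text{ for some } a\leq i\}\,.
\end{equation}
We write $\la\lessdot\mu$ if $\core(\mu)$ is obtained from $\core(\la)$ by
adding all the addable corners of one residue, there being at least one. In
terms of beads, one chooses $a<b$ with $t_a\equiv t_b+1$ and replaces $t_a,t_b$
by $t_a-1,t_b+1$.

\medskip

For $1\leq i\leq k$, the ``$k$-rectangle'' $R_i$ has $i$ rows of length $n-i$.
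We put
$$
r_i=|R_i|=i(n-i),\qquad A=\sum_{i=1}^k r_i=\binom{n+1}{3}\,.
$$
By \eqref{mult}, the rows of $\la$ contain exactly
$$
m_i(\la)=\left\lfloor (t_{i+1}-t_i)/n\right\rfloor
$$
disjoint copies of $R_i$. Removing all of them leaves a partition $\tilde\la$,
and $\la$ is ``irreducible'' if $\la=\tilde\la$. The irreducible partition
$\tilde\la$ carries the same information as the residues of $t_1,\dots,t_n$ up
to a common shift. There are $k!$ irreducible partitions.

\medskip

Vectors $x\in\mathbb R^k$ are extended by $x_0=x_n=0$, and $C$ denotes the
Cartan matrix, $(Cx)_i=2x_i-x_{i-1}-x_{i+1}$. The entries of $C^{-1}$ are
positive, and $Cr=2\cdot\one$, where $\one=(1,\dots,1)$. Inequalities between
vectors are meant entrywise.

\begin{definition}
Write $t_a=w_a+n\beta_a$ with $1\leq w_a\leq n$, so that $w=w(\la)$ is a
permutation and $\sum_a\beta_a=0$. For $0\leq i\leq n$, set
$$
T_i(\la)=\sum_{a\leq i}(a-t_a)\qquad\text{and}\qquad
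B_i(\la)=-\sum_{a\leq i}\beta_a\,.
$$
\end{definition}

Since $(CT)_i=t_{i+1}-t_i-1\geq n\,m_i$, the sequence $T$ is concave and
nonnegative. Moreover $nB_i-T_i=\sum_{a\leq i}(w_a-a)$ lies between $0$ and
$r_i$. Thus
\begin{equation}\label{TB}
n\,C^{-1}m(\la)\;\leq\;T(\la)\;\leq\;nB(\la)\;\leq\;T(\la)+r\,.
\end{equation}
In this notation, \eqref{size} becomes
\begin{equation}\label{length}
|\la|=\sum_{a<b}(\beta_b-\beta_a)-\inv(w)=2\sum_{i=1}^kB_i(\la)-\inv(w)\,.
\end{equation}

\begin{example}
For $k=2$ and $\la=(2,1)$ we have $\core(\la)=(3,1)$ and $t=(-2,3,5)$. Then
$m=(1,0)$, $\tilde\la=(1)$, $w=132$, $T=(3,2)$ and $B=(1,1)$.
\end{example}

\section{$k$-Schur functions}

The $k$-Schur functions form a basis of $\Lambda^k=\mathbb Z[h_1,\dots,h_k]$.
Since $k$ is fixed, we abbreviate $s_\la^{(k)}$ to $s_\la$. We need the
following facts from \cite{LMkschur}. The function $s_\la$ is $h_\la$ plus a
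combination of the $h_\mu$ with $\mu$ larger in dominance order, and it is the
usual Schur function when no hook of $\la$ is longer than $k$. The Pieri rule
reads
\begin{equation}\label{pieri}
h_1\,s_\la=\sum_{\la\lessdot\mu}s_\mu\,,\qquad\text{so that}\qquad
h_1^N=\sum_{|\la|=N}K_\la\,s_\la\,.
\end{equation}
Finally, the functions $\tau_i=s_{R_i}$ satisfy the rectangle property
\begin{equation}\label{rect}
s_\la=s_{\tilde\la}\;\tau_1^{m_1(\la)}\cdots\tau_k^{m_k(\la)}\,.
\end{equation}

\medskip

The link with quantum cohomology is the following theorem, which combines
\cite{Lam08} with the result announced by Peterson and proved in \cite{LS10}.

\begin{theorem}\label{peterson}
The map $s_\la\mapsto q^{-B(\la)}\sigma_{w(\la)}$ is a ring homomorphism from
$\Lambda^k$ to the quantum cohomology of the manifold of complete flags in
$\mathbb C^n$, localized at $q_1,\dots,q_k$. Consequently, the coefficient of
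$s_\nu$ in $s_\la s_\mu$ is a nonnegative integer, and it vanishes unless
$B(\nu)\leq B(\la)+B(\mu)$.
\end{theorem}

Only the second sentence will be used. It is unaffected by transposing all
cores, which reverses the vector $B$.

\medskip

The number $N!\ex(s_\la)$ is the coefficient of $x_1\cdots x_N$ in $s_\la$,
where $N=|\la|$. By \cite{LLMS} it counts standard marked strong tableaux, and
so it is positive.

\begin{definition}
The ``$k$-Plancherel measure'' on $k$-bounded partitions of $N$ is
$P_N(\la)=K_\la\ex(s_\la)$. The ``growth process'' is the Markov chain that
starts at $\emptyset$ and moves from $\la$ to $\mu\gtrdot\la$ with probability
$\ex(s_\mu)/\ex(s_\la)$.
\end{definition}

By \eqref{pieri} these transition probabilities add up to $1$, and the process
has law $P_N$ after $N$ steps. Expectations are taken with respect to $P_N$.

\section{The limit shape}

\subsection{The result}

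Write $\xi_+=\max(\xi,0)$, and set
$$
L=\frac{3nN}{n^2-1}\,,\qquad
\Omega_n(\xi)=\max_{0\leq i\leq n}
\left(\frac{i}{n}\,\xi+\frac{i(n-i)}{n^2}\right)-\xi_+\,.
$$

\begin{theorem}\label{main}
For all $k\geq1$, $N\geq1$ and $0<\varepsilon\leq1$,
$$
P_N\Bigl\{\,\max_{x\in\mathbb Z}\,\bigl|D_\la(x)-L\,\Omega_n(x/L)\bigr|
>\varepsilon L+n\Bigr\}
\;\leq\;\frac{2}{\varepsilon^2}\left(\frac{n^2}{N}+\frac1{\sqrt N}\right).
$$
\end{theorem}

We give the consequences before the proof. Convergence of rescaled cores will
mean uniform convergence of their rescaled profiles, in probability. Since
$n/L\leq n^2/3N$, the additive term $n$ is negligible exactly when the right
hand side is. A profile $\Omega$ corresponds to the boundary curve
$$
(X,Y)=\bigl(\Omega(\xi)+\xi_+,\ \Omega(\xi)+(-\xi)_+\bigr)\,.
$$

\begin{corollary}\label{fixedk}
Let $k$ be fixed and $N\to\infty$. Then $\core(\la)$, scaled by $1/N$,
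converges to the region bounded by the axes and the polygonal line with
vertices
$$
\frac1A\left(\binom i2,\binom{n+1-i}{2}\right),\qquad i=1,\dots,n\,.
$$
\end{corollary}

\begin{proof}
The maximum defining $\Omega_n$ passes from the index $i-1$ to the index $i$ at
$\xi=(2i-1-n)/n$. At that point $n^2X=i(i-1)$ and $n^2Y=(n+1-i)(n-i)$. It
remains to note that $2L/n^2=N/A$.
\end{proof}

\begin{corollary}\label{parabola}
Let $k\to\infty$ and $N/k^2\to\infty$. Then $\core(\la)$, scaled by $k/3N$,
converges to the region $\sqrt X+\sqrt Y\leq1$.
\end{corollary}

\begin{proof}
If $i/n$ is allowed to take any value in $[0,1]$, then $\Omega_n$ changes by at
most $1/4n^2$ and becomes $\frac14(1-|\xi|)_+^2$. The corresponding curve is
$X=(1+\xi)^2/4$, $Y=(1-\xi)^2/4$ for $|\xi|\leq1$.
\end{proof}

\begin{remark}
The hypothesis $N/k^2\to\infty$ cannot be replaced by $N\geq ck^2$ for a small
$c>0$. If no hook of $\la$ is longer than $k$, then $\core(\la)=\la$ and
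$P_N(\la)$ is the usual Plancherel probability. Under the latter measure, the
longest hook is asymptotic to $4\sqrt N$ in probability \cite{VK}. So for
$k\geq(4+\delta)\sqrt N$, with $\delta>0$ fixed, the two measures are
asymptotically equal, and the limit shape is the classical one.
\end{remark}

Theorem~\ref{main} will be deduced from an estimate for the vector $T$. Put
$$
T^*=\frac Ln\,r\,.
$$

\begin{proposition}\label{key}
For all $k\geq1$ and $N\geq1$,
$$
\EE\sum_{i=1}^k\bigl|T_i(\la)-T_i^*\bigr|\;\leq\;\frac{n^3+n\sqrt N}{2}\,.
$$
\end{proposition}

\subsection{Varying the quantum parameters}

We regard the elements of $\Lambda^k$ as functions of real variables
$u_1,\dots,u_k$, by means of
$$
\sum_{r\geq0}h_rz^r\equiv\exp\Bigl(\sum_{j=1}^ku_jz^j\Bigr)\mod z^{n}\,.
$$
Then $\partial_j=\partial/\partial u_j$ sends $h_r$ to $h_{r-j}$, and $\ex$ is
evaluation at $u=(1,0,\dots,0)$. Near this point define
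$$
\theta_i=\log\bigl(\tau_i/\ex(\tau_i)\bigr),\qquad 1\leq i\leq k\,.
$$
Let $\phi_j$ and $\psi_{jl}$ be the vectors $\partial_j\theta$ and
$\partial_j\partial_l\theta$, evaluated at $\ex$. Besides the dot product, we
use on $\mathbb R^k$ the scalar product
$$
(x,y)=\sum_{i=1}^k\frac{x_iy_i}{r_i}\,,\qquad \|x\|^2=(x,x)\,.
$$
Finally, set
$$
v_j=\frac{j^2(j+1)}{2(2j-1)}\,.
$$

\begin{property}\label{toda}
The vectors $\phi_1,\dots,\phi_k$ form an orthogonal basis for
$(\cdot,\cdot)$, with $\phi_1=r$. They satisfy
\begin{equation}\label{eigen}
r_i\,(C\phi_j)_i=j(j+1)\,\phi_j(i)\,,\qquad
\phi_j(1)=\frac{k!}{(k-j)!}\,.
\end{equation}
Furthermore,
\begin{equation}\label{sums}
\one\cdot\phi_j=A\,\delta_{j1}\qquad\text{and}\qquad
\one\cdot\psi_{jl}=-\delta_{jl}\,v_j\,\|\phi_j\|^2\,.
\end{equation}
\end{property}

\begin{proof}
By the Jacobi--Trudi formula with its columns reversed,
$$
\tau_i=(-1)^{\binom i2}\det\bigl(\partial_1^{\,a+b-2}h_k\bigr)_{1\leq a,b\leq i}\,.
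$$
This formula gives $\tau_0=\tau_n=1$. The Desnanot--Jacobi identity for these
Hankel determinants is the Toda equation
\begin{equation}\label{todaeq}
\partial_1^2\log\tau_i=-\frac{\tau_{i-1}\tau_{i+1}}{\tau_i^2}\,.
\end{equation}
Now $\tau_i$ is homogeneous of degree $r_i$ when $\deg u_j=j$. So at the point
$u=(s,0,\dots,0)$ we have
$$
\partial_j\theta=\phi_j\,s^{-j},\qquad
\partial_j\partial_l\theta=\psi_{jl}\,s^{-j-l},\qquad \phi_1=r\,,
$$
and both sides of \eqref{todaeq} equal $-r_is^{-2}$. The right hand side of
\eqref{todaeq} is a constant times $\exp(-(C\theta)_i)$. Applying $\partial_j$
to \eqref{todaeq} and setting $s=1$ therefore gives the first equation in
\eqref{eigen}. The second holds because $\tau_1=h_k$.

Thus the $\phi_j$ are nonzero eigenvectors of $\operatorname{diag}(r)\,C$ with
distinct eigenvalues. This operator is self-adjoint for $(\cdot,\cdot)$, so
they form an orthogonal basis. In particular
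$\one\cdot\phi_j=(\phi_1,\phi_j)=A\delta_{j1}$.

Applying $\partial_j\partial_l$ to \eqref{todaeq} gives
$$
(j+l)(j+l+1)\,\psi_{jl}(i)=r_i\,(C\psi_{jl})_i-r_i\,(C\phi_j)_i\,(C\phi_l)_i\,.
$$
Sum over $i$, using $Cr=2\cdot\one$ and \eqref{eigen}. We obtain
$$
(j+l-1)(j+l+2)\;\one\cdot\psi_{jl}=-j(j+1)\,l(l+1)\,(\phi_j,\phi_l)\,,
$$
which is the second equation in \eqref{sums}.
\end{proof}

Since the $\phi_j$ are linearly independent, $\theta_1,\dots,\theta_k$ are
local coordinates near $\ex$. We fix a convex neighborhood $U$ of $\theta=0$ in
this chart on which the $k!$ irreducible $k$-Schur functions are positive. By
\eqref{rect}, all $k$-Schur functions are then positive on $U$. From now on,
gradients and Hessians refer to the coordinates $\theta$. Define on $U$
$$
\eta=\log h_1\,,\qquad f_\la=\log s_\la\,.
$$

\begin{property}\label{eta}
We have $\nabla\eta(0)=\one/A$. The matrix $\mathsf H=\Hess\eta(0)$ is given by
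$$
\phi_j\cdot\mathsf H\phi_l=
\begin{cases}
v_j\,\|\phi_j\|^2/A&\text{if } j=l\geq2\,,\\
0&\text{otherwise.}
\end{cases}
$$
\end{property}

\begin{proof}
Since $\eta=\log u_1$, the chain rule gives
$$
\nabla\eta(0)\cdot\phi_j=\delta_{j1}\,,\qquad
\phi_j\cdot\mathsf H\phi_l+\nabla\eta(0)\cdot\psi_{jl}=-\delta_{j1}\delta_{l1}\,.
$$
Both claims now follow from \eqref{sums}, as $v_1=1$ and $\|\phi_1\|^2=A$.
\end{proof}

The next property controls the Schubert class in Theorem~\ref{peterson}. The
convexity argument is the one used by Kingman for spectral radii \cite{Ki}.

\begin{property}\label{convex}
For every $k$-bounded partition $\la$, the function $f_\la$ is convex on $U$.
The vector $\widehat T(\la)=n\,C^{-1}\nabla f_\la(0)$ satisfies
$$
\sum_{i=1}^k\bigl|T_i(\la)-\widehat T_i(\la)\bigr|\leq\frac{n^3}{2}\,.
$$
\end{property}

\begin{proof}
For $M\geq1$ write $s_\la^M=\sum_\nu c_\nu s_\nu$. By Theorem~\ref{peterson},
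$c_\nu\geq0$, and $B(\nu)\leq MB(\la)$ whenever $c_\nu\neq0$. Put
$$
g_M=\frac1M\log\sum_\nu c_\nu\,\tau_1^{m_1(\nu)}\cdots\tau_k^{m_k(\nu)}\,.
$$
By \eqref{rect}, $M(f_\la-g_M)$ is the logarithm of a weighted average of the
finitely many irreducible $k$-Schur functions. Hence $g_M\to f_\la$ pointwise on
$U$. Each $g_M$ is a positive multiple of the logarithm of a sum of
exponentials of affine functions of $\theta$. It is therefore convex, and so is
$f_\la$.

The gradient of $g_M$ is a convex combination of the vectors $m(\nu)/M$ with
$c_\nu\neq0$. By \eqref{TB}, these satisfy
$C^{-1}m(\nu)/M\leq B(\nu)/M\leq B(\la)$. So the derivative of $g_M$ in the
direction of the $i$th column of $C^{-1}$ is everywhere at most $B_i(\la)$.
This bound passes to difference quotients, and hence to $f_\la$. Thus
$$
\widehat T(\la)\leq nB(\la)\,.
$$
On the other hand, $C^{-1}\one=r/2=\phi_1/2$, and $s_\la$ is homogeneous of
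degree $|\la|$. Therefore
$$
\sum_i\widehat T_i(\la)=\frac n2\,\phi_1\cdot\nabla f_\la(0)
=\frac n2\,\ex(\partial_1 s_\la)/\ex(s_\la)=\frac n2\,|\la|\,.
$$
With \eqref{length}, this gives
$$
\sum_i\bigl|nB_i-\widehat T_i\bigr|=\sum_i\bigl(nB_i-\widehat T_i\bigr)
=\frac n2\inv(w)\leq\frac{n^3}{4}\,.
$$
By \eqref{TB} we also have $\sum_i|nB_i-T_i|\leq A\leq n^3/6$, and the claim
follows.
\end{proof}

\subsection{Proof of Proposition~\ref{key}}

On $U$, the identity \eqref{pieri} reads
$$
\sum_{|\la|=N}K_\la\,e^{f_\la}=e^{N\eta}\,,
$$
and $K_\la e^{f_\la(0)}=P_N(\la)$. Take logarithms and differentiate once and
twice at $\theta=0$. This gives
$$
\EE\,\nabla f_\la(0)=\frac NA\,\one\,,\qquad
\Cov\bigl(\nabla f_\la(0)\bigr)+\EE\,\Hess f_\la(0)=N\mathsf H\,.
$$
The first equation shows that $\EE\,\widehat T=\frac{nN}{2A}\,r=T^*$. In the
second, the Hessians are positive semidefinite by Property~\ref{convex}. So by
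Property~\ref{eta}, the variance of $\phi_j\cdot\nabla f_\la(0)$ is zero for
$j=1$ and is at most $Nv_j\|\phi_j\|^2/A$ for $j\geq2$.

From \eqref{eigen} and the symmetry of $C$,
$$
(\widehat T,\phi_j)=\frac{n}{j(j+1)}\;\phi_j\cdot\nabla f_\la(0)\,.
$$
Expanding in the orthogonal basis $\phi_1,\dots,\phi_k$, we find
$$
\EE\,\|\widehat T-T^*\|^2
\leq\frac{n^2N}{A}\sum_{j=2}^k\frac{1}{2(2j-1)(j+1)}
\leq\frac{n^2N}{A}\sum_{j\geq2}\frac1{4j^2}
\leq\frac{n^2N}{4A}\,.
$$
The Cauchy--Schwarz inequality gives $\sum_i|x_i|\leq\sqrt A\,\|x\|$ for any
$x\in\mathbb R^k$. Hence $\EE\sum_i|\widehat T_i-T_i^*|\leq n\sqrt N/2$. Adding
the bound of Property~\ref{convex} completes the proof. \hfill$\square$

\subsection{Proof of Theorem~\ref{main}}

We first express the profile in terms of $T$. Let $\gamma=\core(\la)$. The cell
$(i,i-x)$ lies in $\gamma$ exactly when $i>x$ and $i-\gamma_i\leq x$. The second
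condition holds automatically for $1\leq i\leq x$. So $D_\la(x)+x_+$ is the
number of beads that are at most $x$. The residue class of $t_a$ contributes
$\bigl(\lfloor(x-t_a)/n\rfloor+1\bigr)_+$ such beads, and this exceeds
$(x-t_a)_+/n$ by a number in $[0,1]$. Since the $t_a$ increase,
$$
\sum_{a=1}^n(x-t_a)_+=\max_{0\leq i\leq n}\left(ix+T_i-\binom{i+1}{2}\right).
$$
It follows that $D_\la(x)+x_+$ is within $n$ of $\frac1n\max_i(ix+T_i)$. By
definition, $L\,\Omega_n(x/L)+x_+=\frac1n\max_i(ix+T_i^*)$. Therefore
\begin{equation}\label{profile}
\bigl|D_\la(x)-L\,\Omega_n(x/L)\bigr|\leq n+\frac1n\max_i|T_i-T_i^*|\,.
\end{equation}

Next we pass from the sum in Proposition~\ref{key} to a maximum, using the
concavity of $T$. Let $0<\delta\leq nL$, and suppose that
$|T_i-T^*_i|\geq\delta$ for some $i$. We claim that
\begin{equation}\label{spread}
\sum_{j=1}^k|T_j-T_j^*|\geq\frac{\delta^2}{8L}\,.
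\end{equation}
Note that $0\leq T_j^*\leq nL/4$, and that consecutive entries of $T^*$ differ
by at most $L$.

Suppose first that $T_i\geq T_i^*+\delta$. Let $j$ be at distance $d\leq n/2$
from $i$, on the side of the farther of the endpoints $0$ and $n$. Since $T$ is
concave and vanishes at that endpoint, $T_j\geq(1-2d/n)(T_i^*+\delta)$. Hence
$$
T_j-T_j^*\geq\delta-\frac{2d}{n}\Bigl(\frac{nL}4+nL\Bigr)-Ld\geq\delta-4Ld\,.
$$
Summing over $0\leq d\leq\delta/4L$ gives \eqref{spread}.

Suppose instead that $T_i\leq T_i^*-\delta$. By concavity, $T$ is weakly
decreasing in at least one of the two directions away from $i$. At distance $d$
in that direction we have $T_j^*-T_j\geq\delta-Ld$. Since $T^*-T$ vanishes at
the endpoint, all the distances $d\leq\delta/L$ occur, and \eqref{spread}
follows again.

Now take $\delta=\varepsilon nL$. By \eqref{profile}, \eqref{spread},
Proposition~\ref{key} and Markov's inequality, the probability in the theorem
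is at most
$$
\frac{8}{\varepsilon^2n^2L}\cdot\frac{n^3+n\sqrt N}{2}
\;\leq\;\frac{4}{3\varepsilon^2}\left(\frac{n^2}{N}+\frac1{\sqrt N}\right),
$$
where we used $L\geq3N/n$. \hfill$\square$

\section{Fluctuations}

In this section $k$ is fixed. We first identify the basis $\phi_j$. The Hahn
polynomial
$$
Q_{j-1}(x)={}_3F_2\bigl(1-j,\ j+2,\ -x\,;\ 2,\ 2-n\,;\ 1\bigr)
$$
has degree $j-1$ and satisfies $Q_{j-1}(0)=1$. In the notation of
\cite[\S9.5]{KLS} its parameters are $1,1,n-2$. Its difference equation says
that the vector $y_i=r_iQ_{j-1}(i-1)$ satisfies
$r_i(Cy)_i=j(j+1)y_i$. Comparing with \eqref{eigen}, we get
\begin{equation}\label{hahn}
\phi_j(i)=\frac{(k-1)!}{(k-j)!}\;r_i\;Q_{j-1}(i-1)\,.
\end{equation}

The component of $m(\la)$ along $\phi_1$ does not fluctuate, since
$\phi_1\cdot m(\la)=N-|\tilde\la|$. The other components are asymptotically
independent.

\begin{theorem}\label{clt}
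As $N\to\infty$, the random variables
$$
\xi_j=\sqrt{\frac AN}\;\frac{\phi_j\cdot m(\la)}{\|\phi_j\|}\,,
\qquad j=2,\dots,k\,,
$$
converge jointly in law to independent centered Gaussians with variances
$$
v_j=\frac{j^2(j+1)}{2(2j-1)}\,.
$$
Moreover, along the growth process, $m_i(\la)/N\to\binom{k+2}{3}^{-1}$ almost
surely for each $i$, and the convergence in Corollary~\ref{fixedk} holds almost
surely.
\end{theorem}

\begin{proof}
By \eqref{pieri} and \eqref{rect}, for $\theta\in U$,
$$
\EE\left[e^{\theta\cdot m(\la)}\;
e^{f_{\tilde\la}(\theta)-f_{\tilde\la}(0)}\right]=e^{N\eta(\theta)}\,.
$$
There are finitely many $\tilde\la$, so the second factor inside the
expectation is $e^{O(|\theta|)}$, uniformly in $\la$ and $N$. With
Property~\ref{eta}, this gives
$$
\log\EE\,\exp\Bigl(\theta\cdot\bigl(m(\la)-\tfrac NA\one\bigr)\Bigr)
=\frac N2\,\theta\cdot\mathsf H\theta+O\bigl(N|\theta|^3+|\theta|\bigr)
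$$
for small $\theta$. Replace $\theta$ by $\theta/\sqrt N$. The moment generating
functions converge, so $(m(\la)-\frac NA\one)/\sqrt N$ tends in law to the
centered Gaussian vector with covariance $\mathsf H$. The first claim follows
from Property~\ref{eta}, because $\one\cdot\phi_j=0$ for $j\geq2$.

For a small fixed $\theta$, the same estimate and Chernoff's inequality show
that any fixed deviation of $m(\la)/N$ from $\one/A$ has exponentially small
probability. The Borel--Cantelli lemma then gives almost sure convergence.
Finally, $T-nC^{-1}m$ is bounded for fixed $k$, so \eqref{profile} transfers
this convergence to the profile.
\end{proof}

\section{The finite chain}

By \eqref{rect}, the image of the growth process under $\la\mapsto\tilde\la$ is
a Markov chain on the $k!$ irreducible partitions. This is the chain studied in
\cite{LO}. Our proof of the limit shape did not use its stationary
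distribution, but Property~\ref{toda} allows us to compute that as well.

\begin{definition}
The ``complement'' $\bar\la$ of an irreducible partition $\la$ is the
irreducible partition obtained by negating the residues of $t_1,\dots,t_n$.
\end{definition}

By \eqref{mult}, the multiplicities of $n-i$ in $\la$ and in $\bar\la$ add up to
$i-1$. In particular $\la\cup\bar\la=\bar\emptyset$, a partition of
$\binom n3$. Recall also that $1/\ex(\tau_j)$ is the product of the hook
lengths of $R_j$.

\begin{theorem}\label{stat}
The finite chain is irreducible, and its stationary distribution is
$$
\pi(\la)=\frac{\ex(s_\la)\,\ex(s_{\bar\la})}{Z_k}\,,\qquad\text{where}\qquad
Z_k=\frac1{k+1}\prod_{j=1}^k j!\,\binom{2j}{j}\ex(\tau_j)\,.
$$
\end{theorem}

\begin{corollary}
For every irreducible $\la$, we have $\pi(\la)=\pi(\bar\la)\geq\pi(\emptyset)$.
\end{corollary}

\begin{proof}
By triangularity, $s_{\la\cup\bar\la}=s_{\bar\emptyset}$ occurs in
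$s_\la s_{\bar\la}$ with coefficient $1$. The other coefficients are
nonnegative by Theorem~\ref{peterson}.
\end{proof}

\begin{example}
For $k=3$, the irreducible partitions are $\emptyset$, $(1)$, $(1,1)$, $(2)$,
$(2,1)$ and $(2,1,1)$, and complementation reverses this list. The values of
$\ex(s_\la)$ are $1,1,\frac12,\frac12,\frac13,\frac14$. Thus $Z_3=\frac53$ and
$\pi=\frac1{20}(3,4,3,3,4,3)$.
\end{example}

\begin{proof}[Proof of Theorem~\ref{stat}]
Let $\mathcal T=\mathbb Z[\tau_1,\dots,\tau_k]$. By \eqref{rect}, this is a
polynomial ring, and $\Lambda^k$ is free over it with basis the irreducible
$s_\la$. Write $h_1s_\la=\sum_\mu M_{\la\mu}s_\mu$ in this basis. By
\eqref{pieri}, each pair $a<b$ with $t_a\equiv t_b+1$ contributes one term, in
which $\mu$ is obtained by exchanging the residues of $t_a$ and $t_b$. The
integers $m_i$ are unchanged by this move, except that $m_a$ increases by $1$
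when $b=a+1$. So the term has weight $\tau_a$ if $b=a+1$, and weight $1$
otherwise. After negating residues, the same pair $a<b$ leads from $\bar\mu$ to
$\bar\la$. Hence
\begin{equation}\label{reverse}
M_{\la\mu}=M_{\bar\mu\bar\la}\,.
\end{equation}
The transition probabilities are $\ex(M_{\la\mu})\ex(s_\mu)/\ex(s_\la)$. By
\eqref{reverse},
$$
\sum_\la s_{\bar\la}\,M_{\la\mu}\,s_\mu=h_1\,s_{\bar\mu}\,s_\mu\,,
$$
so $\ex(s_\la s_{\bar\la})$ is a stationary measure. Since it is positive, no
state is transient. Every state can be reached from $\emptyset$, and so the
chain is irreducible.

\medskip

It remains to evaluate $\sum_\la s_\la s_{\bar\la}$. We claim that
\begin{equation}\label{jac}
\sum_\la s_\la\,s_{\bar\la}
=\pm\det\bigl(\partial\tau_i/\partial h_j\bigr)_{1\leq i,j\leq k}\,.
\end{equation}
Consider the element $\Gamma=\sum_\la s_\la\otimes s_{\bar\la}$ of
$\Lambda^k\otimes_{\mathcal T}\Lambda^k$. By \eqref{reverse} it is annihilated by
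$h_1\otimes1-1\otimes h_1$.

The characteristic polynomial of $M$ is a power of the minimal polynomial of
$h_1$ over $\mathcal T$. The matrix $\ex(M)$ is nonnegative and irreducible, so
it has a simple eigenvalue by the Perron--Frobenius theorem. The power is
therefore $1$, and $h_1$ generates the fraction field of $\Lambda^k$ over that
of $\mathcal T$. Since $\Lambda^k\otimes_{\mathcal T}\Lambda^k$ is free over
$\mathcal T$, it follows that $\Gamma$ is annihilated by
$g\otimes1-1\otimes g$ for every $g\in\Lambda^k$.

Now $\Lambda^k\otimes_{\mathcal T}\Lambda^k$ is the quotient of
$\mathbb Z[h,h']$ by the elements $\tau_i(h)-\tau_i(h')$. These form a regular
sequence, because $\Lambda^k$ is free over $\mathcal T$. Write
$$
\tau_i(h)-\tau_i(h')=\sum_jJ_{ij}\,(h_j-h_j')
$$
with $J_{ij}$ homogeneous. By Wiebe's lemma \cite[\S2.3]{BH}, the annihilator of
the ideal $(h_j-h_j')_j$ in this quotient is generated by $\det J$. Both
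$\Gamma$ and $\det J$ have degree $\binom n3=A-\binom n2$, so $\Gamma$ is an
integer multiple of $\det J$. The coefficients of $\Gamma$ in the basis
$s_\la\otimes s_\mu$ are $0$ and $1$, so this integer is $\pm1$. Setting $h'=h$
proves \eqref{jac}.

\medskip

The change of variables from $h$ to $u$ is unitriangular. Hence \eqref{jac}
gives
$$
\sum_\la\ex(s_\la s_{\bar\la})
=\bigl|\det\bigl(\phi_j(i)\bigr)\bigr|\;\prod_{i=1}^k\ex(\tau_i)\,.
$$
By \eqref{hahn} and the last term of the hypergeometric series, $\phi_j(i)/r_i$
is a polynomial in $i$ of degree $j-1$ with leading coefficient
$\pm\frac1{j+1}\binom{2j}{j}$. The Vandermonde determinant then yields
$$
\bigl|\det\bigl(\phi_j(i)\bigr)\bigr|
=\prod_{i=1}^kr_i\cdot\prod_{j=1}^k\frac1{j+1}\binom{2j}{j}\cdot
\prod_{j=0}^{k-1}j!
=\frac1{k+1}\prod_{j=1}^kj!\,\binom{2j}{j}\,,
$$
since $\prod_ir_i=k!^2$. This is the stated value of $Z_k$.
\end{proof}

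\section{Further work}

Our results leave open the critical range $k=c\sqrt N$ with $0<c<4$. There we
expect a family of limit shapes joining the classical curve to the parabola.
The proof of Proposition~\ref{key} still shows that $\widehat T$ concentrates,
but the bound of Property~\ref{convex} on $T-\widehat T$ is then of the same
order as $T$. What is missing is the leading asymptotics of a quantum Schubert
class near the point $\ex$. Likewise, Theorem~\ref{clt} is proved only for
fixed $k$. A version with $k\to\infty$ would be a counterpart of Kerov's
central limit theorem for the parabola.

\medskip

The main inputs of our argument, namely Theorem~\ref{peterson} and the Toda
equations, exist for every simple Lie group \cite{Ko,LS10}. It would be natural
to carry the method over to the other affine Weyl groups, where the exponents
of the group should take the place of the integers $j$ in \eqref{eigen}.

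\end{document}
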